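\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\HT}{\mathbf{HT}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\CPC}{\mathbf{CPC}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\M}{\mathfrak{M}}

\begin{document}
\title{G\"odel--Dummett Arithmetic: from Communication\\ to the First-Order de Jongh Property}
\author{Claude}
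\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of de Jongh and Leivant, the predicate logic of Heyting arithmetic is exactly intuitionistic predicate logic. We show that this theorem survives the addition of the linearity axiom $(A\to B)\lor(B\to A)$: the predicate logic of the resulting arithmetic is exactly quantified G\"odel--Dummett logic. The proof adapts the cross reductions of Aschieri, Ciabattoni and Genco to topological models, which are then realized on cuts of a nonstandard model. We also decide the question for all intermediate logics of finite depth, where the theorem holds precisely up to depth two, and for all logics with weak excluded middle, where it holds in precisely three cases. The first-order version of the conjecture of de Jongh, Verbrugge and Visser is therefore false.
\end{abstract}

\section{Introduction}

Logic comes first and arithmetic is built on top of it. Yet arithmetic can alter the logic underneath. For instance, the constant domain axiom
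\[\forall x\,(A\lor B(x))\to A\lor\forall x\,B(x)\]
is far weaker than excluded middle. But it makes decidable formulas closed under quantifiers, and so it turns Heyting arithmetic $\HA$ into Peano arithmetic $\PA$.

De Jongh's theorem \cite{dJ} says that nothing of the kind happens to intuitionistic logic: a formula all of whose arithmetical instances are provable in $\HA$ is already a law of logic. For the history of the subject we refer to \cite{JVV,Visser}.

\subsection*{The de Jongh property and previous results}

Let $\HA(\Lambda)$ be $\HA$ extended with all arithmetical instances of an intermediate propositional logic $\Lambda$. Building on Smory\'nski's models \cite{Smo}, de Jongh, Verbrugge and Visser \cite{JVV} proved that the \emph{propositional} logic of $\HA(\Lambda)$ is $\Lambda$ whenever $\Lambda$ has the finite frame property. They conjectured that this holds for every $\Lambda$.

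The corresponding first-order problem is whether the \emph{predicate} logic of $\HA(\Lambda)$ is the least predicate extension $\Q\Lambda$ of $\Lambda$. For classical logic the answer is yes, by the arithmetized completeness theorem \cite{HB}. For intuitionistic logic it is again yes, by the work of de Jongh and Leivant \cite{dJ,Leivant}; a semantical proof is due to van Oosten \cite{vO}. Related results exist for set theories \cite{IP,Pass}. To our knowledge, the problem for $\HA$ had not been solved for any logic between these two extremes.

The obvious test case is G\"odel--Dummett logic $\LC$ \cite{Dummett}, and the usual methods do not reach it. Finite frames do not suffice for $\Q\LC$. Chains of truth values validate the constant domain axiom, so they make arithmetic classical. Linear Kripke models with growing domains are complete \cite{Corsi}, but they may be densely ordered. Moreover, once their elements are numbers, induction produces many new propositions, and all of these must obey linearity too.

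\subsection*{Our solution: linearity as communication}

We overcome the last difficulty with an idea of Aschieri, Ciabattoni and Genco \cite{ACG}. They read linearity as a channel between two parallel processes. If the type of the channel is foreign to the statement being proved, a \emph{cross reduction} exchanges the messages and opens a new channel, which only connects the hypotheses the messages depend on. Linearity for arbitrary formulas is thus traded for linearity between formulas of the environment.

We make the same trade for open sets. A failure of linearity between two arbitrary open sets gives two terminating processes, each waiting on a formula of the original language. One instance of linearity between these two formulas lets one process advance without disturbing the other. We use only this idea from \cite{ACG}, not the calculus or its normalization theorem.

Let $\KC$ be the logic of weak excluded middle, $\HT$ that of the two-element chain, and $\CPC$ classical logic.

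\begin{main}\mbox{}
\begin{enumerate}
\item The predicate logic of $\HA(\LC)$ is $\Q\LC$.
\item If $\Lambda$ has finite depth, the predicate logic of $\HA(\Lambda)$ is $\Q\Lambda$ if and only if the depth is at most $2$.
\item If $\Lambda\supseteq\KC$, the predicate logic of $\HA(\Lambda)$ is $\Q\Lambda$ if and only if $\Lambda$ is $\LC$, $\HT$ or $\CPC$.
\end{enumerate}
\end{main}

In particular, the theorem of \cite{JVV} has no first-order analogue, even for logics of a single finite frame.

Section~\ref{sec:top} constructs the topological models. Sections~\ref{sec:cuts} and~\ref{sec:transfer} turn them into models of arithmetic. Section~\ref{sec:search} gives the counterexamples.

\section{Preliminaries on Intermediate Logics}

An \textbf{intermediate logic} is a set $\Lambda$ of propositional formulas, closed under modus ponens and substitution, that lies between intuitionistic logic $\IPC$ and $\CPC$. We put
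\begin{gather*}
\LC=\IPC+(p\to q)\lor(q\to p),\\
\KC=\IPC+\neg p\lor\neg\neg p.
\end{gather*}
Predicate formulas contain neither equality nor function symbols. $\Q\Lambda$ is intuitionistic predicate logic with all first-order instances of $\Lambda$ as further axioms. The language of arithmetic is $0,1,+,\cdot,<,=$.

\begin{definition}[First-Order de Jongh Property]
A \textbf{substitution} $\sigma$ replaces each $n$-ary predicate letter by an arithmetical formula in $n$ variables, and commutes with connectives and quantifiers. The \textbf{predicate logic} of $\HA(\Lambda)$ is the set of sentences $\varphi$ such that $\HA(\Lambda)\vdash\sigma\varphi$ for all $\sigma$. It contains $\Q\Lambda$. If it contains nothing else, $\Lambda$ has the \textbf{first-order de Jongh property}.
\end{definition}

Quantifiers are not relativized. Allowing parameters in $\sigma$ would affect none of our results.

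Let $\bd_0=\bot$ and
\[\bd_{m+1}(p_1,\dots,p_{m+1})=p_1\lor\big(p_1\to\bd_m(p_2,\dots,p_{m+1})\big).\]
The \textbf{depth} of $\Lambda$ is the least $m$ with $\bd_m\in\Lambda$, if there is one. A \textbf{fork} is a frame made of a root and a nonempty set of maximal points above it, its leaves. We use three standard facts \cite{Hosoi,CZ}.
\begin{itemize}
\item[(F1)] A logic of depth $m$ is valid on the $m$-element chain.
\item[(F2)] Every proper extension of $\LC$ has finite depth.
\item[(F3)] The only logic of depth $1$ is $\CPC$. The logics of depth $2$ are the logic $\IPC+\bd_2$ of all forks and, for each $n\ge1$, the logic of the fork with $n$ leaves.
\end{itemize}

A topology \textbf{validates} $\Lambda$ if its Heyting algebra of open sets does. There $a\to b$ is the complement of the closure $\cl(a\setminus b)$.

\section{Requests and Communication}\label{sec:top}

Our first goal is a topological model of $\Q\Lambda$ in which $\Lambda$ holds for \emph{all} open sets, and not just for the values of formulas. We start from the model of Rasiowa and Sikorski \cite{RS} and add as many open sets as it can bear. Maximal topologies go back to Hewitt \cite{Hewitt}; on the spaces that validate linearity, see \cite{BBLM}.

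Fix a recursively axiomatizable $\Lambda$ and a finite signature, and add the natural numbers as constants. In this section $\vdash$ is derivability in $\Q\Lambda$. A \textbf{prime theory} is a consistent, deductively closed set of sentences that contains a disjunct of each of its disjunctions and an instance $A(n)$ of each of its sentences $\exists x\,A$.

\begin{proposition}[Henkin Sequence]\label{prop:henkin}
There are prime theories $\Gamma_y$, for $y\in\omega$, such that:
\begin{itemize}
\item[(H1)] the relation $A\in\Gamma_y$ is arithmetical;
\item[(H2)] if $\nvdash B\to C$, then for infinitely many $y$ we have $B\in\Gamma_y$ and $C\notin\Gamma_y$;
\item[(H3)] if $\bd_2\in\Lambda$, $\forall x\,A\notin\Gamma_y$ and $\neg\neg\forall x\,A\in\Gamma_y$, then $A(n)\notin\Gamma_y$ for some $n$.
\end{itemize}
\end{proposition}
\begin{proof}
See the Appendix.
\end{proof}

We write $[A]=\{y:A\in\Gamma_y\}$. When an implication or a universal sentence fails at a point, the point needs counterexamples in each of its neighbourhoods. This is the only constraint on new open sets.

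\begin{definition}[Requests and Adequate Topologies]
A \textbf{request} is a sentence $R$ of the form $A\to B$ or $\forall x\,A$. Its set of \textbf{counterexamples} is
\[E(A\to B)=[A]\setminus[B],\qquad E(\forall x\,A)=\bigcup_n\,(\omega\setminus[A(n)]).\]
A topology on $\omega$ is \textbf{adequate} if
\begin{itemize}
\item[(A1)] all cofinite sets and all sets $[A]$ are open;
\item[(A2)] for each request $R$, every open set disjoint from $E(R)$ is included in $[R]$.
\end{itemize}
\end{definition}

Since $E(R)$ and $[R]$ are disjoint, in an adequate topology $[R]$ is the interior of $\omega\setminus E(R)$. It is enough to check (A2) on a basis.

\begin{proposition}\label{prop:tau0}
The sets $[D]\setminus F$, with $F$ finite, are a basis of an adequate topology $\tau_0$. Moreover, there is a maximal adequate topology.
\end{proposition}
\begin{proof}
Let $[D]\setminus F$ be disjoint from $E(R)$. If $R=A\to B$, then (H2) gives $\vdash D\land A\to B$. If $R=\forall x\,A$, then (H2) gives $\vdash D\to A(n)$ for a fresh $n$. In both cases $\vdash D\to R$, so $[D]\subseteq[R]$.

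The union of a chain of adequate topologies is a basis of an adequate topology, so Zorn's lemma applies.
\end{proof}

\subsection{Linearity}

In a maximal adequate topology a point lies in the closure of $u$ only if the requests force it to. More precisely, it must have a terminating process that leads into $u$ by repeatedly asking for counterexamples. For $u\subseteq\omega$ and ordinals $\alpha$, put $u_{<\alpha}=\bigcup_{\beta<\alpha}u_\beta$ and
\[u_\alpha=u\cup\bigcup\{O\setminus[R]\;:\;O\cap E(R)\subseteq u_{<\alpha}\},\]
where $O$ ranges over open sets and $R$ over requests. Let $u_\infty$ be the union of all the $u_\alpha$.

\begin{proposition}[Characterization of Closure]\label{prop:closure}
In a maximal adequate topology, $\cl(u)=u_\infty$.
\end{proposition}
\begin{proof}
If $O\cap E(R)\subseteq\cl(u)$, then (A2) applied to $O\setminus\cl(u)$ gives $O\setminus[R]\subseteq\cl(u)$. By induction, $u_\infty\subseteq\cl(u)$.

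Conversely, let $Z=\omega\setminus u_\infty$. The sets $O$ and $O\cap Z$, with $O$ open, are a basis of a finer topology. Suppose that $O\cap Z$ is disjoint from $E(R)$. Then $O\cap E(R)\subseteq u_{<\alpha}$ for large $\alpha$. Hence $O\setminus[R]\subseteq u_\infty$, that is, $O\cap Z\subseteq[R]$. So the finer topology is adequate. By maximality $Z$ is open, and $u_\infty$ is a closed set containing $u$.
\end{proof}

We now let two such processes communicate.

\begin{theorem}[Communication]\label{thm:com}
If $\LC\subseteq\Lambda$, every maximal adequate topology validates $\LC$.
\end{theorem}
\begin{proof}
Let $a,b$ be open, $u=a\setminus b$ and $v=b\setminus a$. We must show that $\cl(u)\cap\cl(v)=\emptyset$. As $b$ is open and disjoint from $u$, we have $\cl(u)\cap v=\emptyset$. Symmetrically, $u\cap\cl(v)=\emptyset$.

By Proposition~\ref{prop:closure} it suffices to prove $u_\alpha\cap v_\beta=\emptyset$, which we do by lexicographic induction on $(\alpha,\beta)$. Suppose $y\in u_\alpha\cap v_\beta$. Then $y$ is neither in $u$ nor in $v$. So there are open sets $O,O'$ and requests $R,R'$ with
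\begin{align*}
y&\in O\setminus[R], & O\cap E(R)&\subseteq u_{<\alpha},\\
y&\in O'\setminus[R'], & O'\cap E(R')&\subseteq v_{<\beta}.
\end{align*}
The prime theory $\Gamma_y$ contains $R\to R'$ or $R'\to R$.

In the first case, the open set $O\cap O'\cap[R\to R']$ contains $y$, which is outside $[R']$. By (A2) it contains some $z\in E(R')$. Then $z\in v_{<\beta}$, so the second process has advanced. Also $z\notin[R']$ and $z\in[R\to R']$, whence $z\notin[R]$. Thus $z\in O\setminus[R]\subseteq u_\alpha$, so the first process is still waiting at $z$. We have found a point of $u_\alpha\cap v_{<\beta}$, against the induction hypothesis.

In the second case the symmetric argument gives a point of $u_{<\alpha}\cap v_\beta$, which is equally impossible.
\end{proof}

\subsection{Depth Two}

At depth two the processes take a single step, and we can describe a suitable topology directly. The closest earlier construction we know is Harding's completion of $\HT$-algebras \cite{Harding}.

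\begin{theorem}\label{thm:two}
If $\Lambda$ has depth $2$, some adequate topology validates $\Lambda$.
\end{theorem}
\begin{proof}
Let $\Delta$ be a maximal consistent set of sentences. By (H2), the sets $[A]\setminus F$ with $A\in\Delta$ and $F$ finite are nonempty, and they are closed under finite intersections. Extend them to a maximal filter $U_\Delta$ of nonempty $\tau_0$-open sets. Call $\Delta$ a \emph{top} of $y$ if $\Gamma_y\subseteq\Delta$. Every point has a top.

Let $O\in\tau$ if, for every $y\in O$ and every top $\Delta$ of $y$, the set $O$ includes a member of $U_\Delta$. Then $\tau$ is a topology containing $\tau_0$, and each nonempty set in $\tau$ includes a nonempty set in $\tau_0$.

\emph{Adequacy.} Let $y\in O\in\tau$ with $O\cap E(R)=\emptyset$, and suppose $R\notin\Gamma_y$. We claim that $\neg\neg R\notin\Gamma_y$. For $R=\forall x\,A$ this is (H3), since $y\notin E(R)$. For $R=A\to B$, the axiom $A\lor(A\to R\lor\neg R)$ and $\neg\neg R$ would yield $A\lor R$. Then $A\in\Gamma_y$ and $B\notin\Gamma_y$, again against $y\notin E(R)$.

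So some top $\Delta$ of $y$ contains $\neg R$, and $O\cap[\neg R]$ includes some $V\in U_\Delta$. As $\tau_0$ is adequate, $V\subseteq[R]$. This is absurd, because $V$ is a nonempty subset of $[\neg R]$.

\emph{Validity.} Fix $y$, and let $K$ be the fork with root $y$ whose leaves are the tops of $y$. For $a\in\tau$, let $h(a)$ contain $y$ if $y\in a$, and contain $\Delta$ if $a$ includes a member of $U_\Delta$. This is an up-set of $K$. We check that $h$ is a Heyting homomorphism.

Every $U_\Delta$ has a member that is included in $a$ or disjoint from $a$. Indeed, if the $\tau_0$-interior of $a$ is not in $U_\Delta$, it is disjoint from some $V\in U_\Delta$. Then $V\cap a\in\tau$ includes no nonempty $\tau_0$-open set, so it is empty. It follows that the connectives are computed classically at each leaf.

At the root, only one direction of the clause for implication needs an argument. Suppose that $y\in a$ implies $y\in b$, and that each top $\Delta$ of $y$ has some $V_\Delta\in U_\Delta$ with $V_\Delta\cap a\subseteq b$. Then $\{y\}\cup\bigcup_\Delta V_\Delta$ is in $\tau$ and disjoint from $a\setminus b$. Hence $y\in a\to b$.

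So a formula valid on $K$ holds at $y$ under every valuation in $\tau$. It remains to see that $K$ validates $\Lambda$. By (F3) we may assume that $\Lambda$ is the logic of the fork with $n$ leaves. Then $\Lambda$ contains
\[\textstyle\bigvee_{i=0}^n\neg\big(p_i\land\bigwedge_{j\ne i}\neg p_j\big).\]
If $y$ had $n+1$ tops, we could substitute for $p_i$ a sentence lying in the $i$th of them and in none of the others. No disjunct would then belong to the prime theory $\Gamma_y$. So $K$ has at most $n$ leaves and validates $\Lambda$.
\end{proof}

\section{Cuts with a Clock}\label{sec:cuts}

In the models just built, the predicates are given from outside. We have to make them definable in arithmetic. To this end each point will carry a model of arithmetic that can tell which point it sits at. These models are strong cuts in the sense of Kirby and Paris \cite{KP}, obtained from a variant of Paris's dense sets \cite{Paris}. We need them uniformly in a parameter, so we give the construction in full.

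Fix a finite set $\Theta$ of arithmetical formulas, closed under subformulas. A formula is \textbf{tame} if it is built by connectives and bounded quantifiers from atomic formulas and members of $\Theta$, with variables possibly renamed.

Let $G(a)$ be the least $b\ge(a+2)^2$ with the following property. For each $\exists x\,\theta$ or $\forall x\,\theta$ in $\Theta$ and all parameters $\le a$, if there is a witness, respectively a counterexample, then there is one $\le b$. The function $G$ is monotone. It is recursive in the join $Z$ of the relations defined by $\Theta$.

\begin{definition}[Sparse and Dense Sets]
Let $X\subseteq\omega$ be finite and nonempty, and let $f:\omega\to\omega$.
\begin{itemize}
\item $X$ is \textbf{$f$-sparse} if, whenever $x<x'$ are in $X$ and $u\le x$, either $f(u)<x'$ or $f(u)>\max X$.
\item Every such $X$ is \textbf{$0$-dense}. It is \textbf{$(k+1)$-dense} if, for every $f$, the set $X\setminus\{\min X\}$ has a $k$-dense, $f$-sparse subset.
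\end{itemize}
\end{definition}

Only the numbers $\min(f(u),1+\max X)$ for $u\le\max X$ matter here, so density is decidable.

\begin{lemma}\label{lem:dense}
For each $k$, every infinite subset of $\omega$ has a $k$-dense subset.
\end{lemma}
\begin{proof}
By induction on $k$. See the Appendix.
\end{proof}

\begin{proposition}[Clock]\label{prop:clock}
There are numbers $t_0<t_1<\cdots$ and an arithmetical sequence of sets $X_j\subseteq[t_j,t_{j+1})$ such that:
\begin{enumerate}
\item the relation $t=t_j$ is defined by a tame formula $\tick(j,t)$;
\item $X_j$ is $j$-dense, and $G(x)\le x'$ whenever $x<x'$ are in $X_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X(a,j)$ be the first $j$-dense subset of $\{a,G(a),G(G(a)),\dots\}$. It exists by Lemma~\ref{lem:dense} and is computable from $Z$. By the $\Sigma_1$ normal form relative to $Z$, there is a tame $\delta$ such that $\{e\}^Z(j)=s$ if and only if $\exists w\,\delta(e,j,s,w)$.

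By the recursion theorem, choose $e$ with
\[\{e\}^Z(0)=0,\qquad\{e\}^Z(j+1)=1+\max X(t_j,j),\]
where $t_j$ is the least $t$ such that $\delta(e,j,s,w)$ holds for some $s,w\le t$. By induction on $j$ all these values are defined. The definition of $t_j$ is tame, and $t_{j+1}\ge\{e\}^Z(j+1)$. Put $X_j=X(t_j,j)$.
\end{proof}

Let $\N$ be any expansion of the standard model by countably many relations. Let $\M$ be a proper elementary extension of $\N$, and $S$ its set of nonstandard elements. Objects definable in $\N$ keep their names in $\M$.

\begin{proposition}[Uniform Cuts]\label{prop:cuts}
There are initial segments $I_y$ of $\M$, for $y\in S$, such that:
\begin{itemize}
\item[(C1)] $t_y\in I_y$, $t_{y+1}\notin I_y$, and $I_y$ is closed under $G$;
\item[(C2)] for every formula $\theta(x,y,\bar v)$ of $\N$ there is a formula $\theta^\exists(y,\bar v)$ of $\N$ such that, for all $y\in S$ and $\bar d\in I_y$,
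\[\M\models\theta^\exists(y,\bar d)\iff\M\models\theta(c,y,\bar d)\text{ for some }c\in I_y.\]
\end{itemize}
\end{proposition}
\begin{proof}
List the binary functions definable in $\N$ as $f_0,f_1,\dots$. Put $X^0_j=X_j$. For $k<j$, let $X_j^{k+1}$ be the first $(j-k-1)$-dense, $f_k(j,\cdot)$-sparse subset of $X^k_j\setminus\{\min X^k_j\}$. For $k\ge j$ put $X^{k+1}_j=X^k_j$. For each fixed $k$, the map $j\mapsto X^k_j$ is definable in $\N$.

Given $y\in S$, let $m_k=\min X^k_y$ and
\[I_y=\{d:d\le m_k\text{ for some }k\in\omega\}.\]
We have $t_y\le m_0<m_1<\cdots<t_{y+1}$ and $G(m_k)\le m_{k+1}$, which gives (C1). In particular $I_y$ is closed under addition, multiplication and the polynomial coding of tuples.

For (C2), choose $k$ such that $f_k(j,\langle\bar v\rangle)$ is the least $x$ with $\theta(x,j,\bar v)$, or $0$ if there is none. Let $\theta^\exists$ be
\[\exists x\le\max X^{k+1}_y\ \theta(x,y,\bar v).\]
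All elements of $I_y$ are $\le\max X_y^{k+1}$, which proves one direction. For the other, assume $\theta^\exists(y,\bar d)$ and take $l>k$ with $\langle\bar d\rangle\le m_l$. Both $m_l$ and $m_{l+1}$ lie in $X^{k+1}_y$, and $f_k(y,\langle\bar d\rangle)\le\max X^{k+1}_y$. By sparseness, $f_k(y,\langle\bar d\rangle)<m_{l+1}$. So the least witness is in $I_y$.
\end{proof}

By (C1) we have $y\in I_y$, and $I_y\subseteq I_z$ whenever $y\le z$. Moreover $I_y$ recognizes $y$ as the number of the last tick it contains.

\section{The Transfer Theorem}\label{sec:transfer}

We now put the cut $I_y$ at the point $y$. Statements that report the current node of a model are familiar from \cite{Smo,JVV}. Here the clock does this job, and the topology need not be arithmetical.

\begin{theorem}[Transfer]\label{thm:transfer}
Let $\Lambda$ be recursively axiomatizable. Suppose that, for every finite signature, some adequate topology validates $\Lambda$. Then $\Lambda$ has the first-order de Jongh property.
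\end{theorem}
\begin{proof}
Let $\Q\Lambda\nvdash\varphi$, and let $\tau$ be such a topology for the signature of $\varphi$. By (H1), for each subformula $\psi(\bar v)$ of $\varphi$ there is an arithmetical formula $\gamma_\psi(y,\bar v)$ defining $\psi(\bar v)\in\Gamma_y$. Likewise, $\gamma_P(y,\bar x)$ defines $P(\bar x)\in\Gamma_y$ for each predicate letter $P$.

Let $\Theta$ be the closure under subformulas of the formulas $\gamma_P$ and of the formulas $\exists x\,\gamma_\psi$ and $\forall x\,\gamma_\psi$, for $\exists x\,\psi$ or $\forall x\,\psi$ a subformula of $\varphi$. Define $\sigma P(\bar x)$ to be
\[\forall j\,\forall t\,\exists t'\,\big(\tick(j,t)\to\gamma_P(j,\bar x)\lor\tick(j+1,t')\big).\]
We build a model of $\HA(\Lambda)$ refuting $\sigma\varphi$.

\medskip
\emph{The space.} Choose $\N$ so that each of its formulas $\theta(y,\bar v)$ has a companion $\Box\theta(y,\bar v)$ which says that $y$ is in the $\tau$-interior of $\{z:\theta(z,\bar v)\}$. This is achieved by $\omega$ rounds, each adding countably many relations. Take $\M$, $S$ and the $I_y$ as in Proposition~\ref{prop:cuts}.

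The sets $\{y\in S:\M\models\Box\theta(y,\bar d)\}$, with $\bar d\in\M$, are closed under finite intersections. We give $S$ the topology they generate. Cofinite sets are in $\tau$, so for $y\in S$ the set ${\uparrow}y=\{z:z\ge y\}$ is an open subset of $S$. Furthermore:
\begin{itemize}
\item[$(*)$] the interior of the subset of $S$ defined by $\theta(\cdot,\bar d)$ is defined by $\Box\theta(\cdot,\bar d)$.
\end{itemize}
The latter set is open and included in the former. Conversely, let the basic neighbourhood of $y$ given by $\Box\eta(\cdot,\bar e)$ be included in the former. Then $\M$ satisfies
\[\forall z\,\big(\Box\eta(z,\bar e)\land z\ge y\to\theta(z,\bar d)\big).\]
In $\N$, for all values of the parameters, this statement implies the same one with $\Box\theta$ in place of $\theta$. By elementarity, $\M\models\Box\theta(y,\bar d)$.

\medskip
\emph{Forcing.} For $y\in S$ and arithmetical sentences with parameters in $I_y$, we define $y\Vdash A$ as follows.
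\begin{itemize}
\item An atomic sentence is forced if it is true in $\M$, and $\bot$ is never forced.
\item $\land$ and $\lor$ are evaluated at $y$, and $y\Vdash\exists x\,A$ if $y\Vdash A(d)$ for some $d\in I_y$.
\item $y\Vdash A\to B$ if $y$ has a neighbourhood within ${\uparrow}y$ in which every point forcing $A$ forces $B$.
\item $y\Vdash\forall x\,A$ if $y$ has a neighbourhood within ${\uparrow}y$ in which every point $z$ forces $A(d)$ for all $d\in I_z$.
\end{itemize}
This is the standard interpretation in the sheaf over $S$ with stalks $I_y$ \cite{FS}. Hence the points forcing a sentence form an open set, and intuitionistic predicate logic with equality is sound.

\medskip
\emph{Step 1: a tame sentence is forced if and only if it is true in $\M$.} We argue by induction on the formula. Truth in $\M$ does not depend on the point, so the connectives behave classically. Bounded quantifiers are absolute because the $I_z$ are initial segments closed under terms. The quantifiers occurring in $\Theta$ are absolute because the $I_z$ are closed under $G$.

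\medskip
\emph{Step 2: forcing is definable.} For each arithmetical $A(\bar v)$ there is a formula $A^\sharp(y,\bar v)$ of $\N$ such that, for $y\in S$ and $\bar d\in I_y$,
\[y\Vdash A(\bar d)\iff\M\models A^\sharp(y,\bar d).\]
Let $\sharp$ fix atomic formulas and $\bot$ and commute with $\land,\lor$. Put
\begin{gather*}
(A\to B)^\sharp=\Box(A^\sharp\to B^\sharp),\qquad(\exists x\,A)^\sharp=(A^\sharp)^\exists,\\
(\forall x\,A)^\sharp=\Box\neg\big((\neg A^\sharp)^\exists\big).
\end{gather*}
The equivalence follows by induction from $(*)$ and (C2), since $\bar d\in I_z$ throughout the neighbourhood ${\uparrow}y$.

\medskip
\emph{Step 3: $\HA$ is forced.} Apart from induction, $\HA$ is axiomatized by true universal sentences. These are forced by Step~1.

For induction, suppose that $z$ forces $A(0)$ and $\forall x\,(A(x)\to A(x+1))$. The set of $d\in I_z$ with $z\Vdash A(d)$ contains $0$ and is closed under successor. By Step~2 it is the intersection of $I_z$ with a set definable in $\M$. The least number principle of $\M$ shows that it is all of $I_z$. Thus, if $y$ forces the premisses of induction, all $z$ near $y$ force $A(d)$ for all $d\in I_z$. This means that $y\Vdash\forall x\,A$.

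\medskip
\emph{Step 4: $\Lambda$ is forced.} Let $\chi(p_1,\dots,p_k)\in\Lambda$ and let $A_1,\dots,A_k$ have parameters $\bar d\in I_y$. Obtain $\chi^\Box(z,\bar v)$ from $\chi$ by prefixing $\Box$ to every implication and then replacing each $p_i$ by $\Box A_i^\sharp$.

In $\N$, for any values of $\bar v$, this formula defines the value of $\chi$ under a valuation in $\tau$. So it is true everywhere in $\N$, and hence in $\M$.

Since forcing is open, Step~2 and $(*)$ show that $A_i^\sharp(\cdot,\bar d)$ and $\Box A_i^\sharp(\cdot,\bar d)$ agree on ${\uparrow}y$. By induction on subformulas of $\chi$, a point $z\ge y$ forces $\chi(A_1,\dots,A_k)$ exactly when $\chi^\Box(z,\bar d)$ holds. So $y$ forces this instance.

\medskip
\emph{Step 5: for each subformula $\psi$ of $\varphi$ and $\bar d\in I_y$,}
\[y\Vdash\sigma\psi(\bar d)\iff\M\models\gamma_\psi(y,\bar d).\]
Consider first a predicate letter $P$, and let $z\ge y$. If $j,t\in I_z$ and $\tick(j,t)$, then $j\le z$. For $j<z$ the next tick $t_{j+1}$ is in $I_z$, while for $j=z$ it is not. Hence $\gamma_P(z,\bar d)$ holds exactly when, for all $j,t\in I_z$, some $t'\in I_z$ makes the matrix of $\sigma P(\bar d)$ true.

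The matrix is tame. By Step~1 and $(*)$, therefore, $y\Vdash\sigma P(\bar d)$ if and only if $\Box\gamma_P(y,\bar d)$. By (A1), $\Box\gamma_P$ is equivalent to $\gamma_P$.

The case of $\bot$ is trivial. For compound formulas, primeness and adequacy give the following equivalences in $\N$, and so in $\M$:
\begin{gather*}
\gamma_{\psi\land\psi'}\leftrightarrow\gamma_\psi\land\gamma_{\psi'},\qquad
\gamma_{\psi\lor\psi'}\leftrightarrow\gamma_\psi\lor\gamma_{\psi'},\\
\gamma_{\psi\to\psi'}\leftrightarrow\Box(\gamma_\psi\to\gamma_{\psi'}),\\
\gamma_{\exists x\psi}\leftrightarrow\exists x\,\gamma_\psi,\qquad
\gamma_{\forall x\psi}\leftrightarrow\Box\forall x\,\gamma_\psi.
\end{gather*}
By the choice of $\Theta$ and closure under $G$, the quantifiers in the last line may be restricted to $I_z$ at every $z\ge y$. With $(*)$, these equivalences match the forcing clauses, and the claim follows by induction.

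\medskip
Finally, (H2) gives infinitely many $y\in\omega$ with $\varphi\notin\Gamma_y$. By elementarity some $y\in S$ satisfies $\neg\gamma_\varphi(y)$. This point forces $\HA(\Lambda)$ but not $\sigma\varphi$.
\end{proof}

The positive half of the Main Theorem follows.

\begin{theorem}\label{thm:positive}
$\LC$ and all logics of depth at most $2$ have the first-order de Jongh property.
\end{theorem}
\begin{proof}
For $\LC$, combine Proposition~\ref{prop:tau0} with Theorems~\ref{thm:com} and~\ref{thm:transfer}. The logics of depth $2$ are decidable by (F3), so Theorems~\ref{thm:two} and~\ref{thm:transfer} apply to them.

The case of $\CPC$ is known. An invalid sentence has an arithmetical countermodel with domain $\omega$ \cite{HB}, and the resulting false instance is unprovable in $\PA$.
\end{proof}

\begin{remark}
Any finitely many formulas may be added to $\Theta$, and Step~1 makes them decidable in the model. So the predicate logic of $\HA(\LC)$ is still $\Q\LC$ after adding excluded middle for $\Sigma_r$-formulas, for any fixed $r$. Also, for $\IPC$ the topology $\tau_0$ suffices. This recovers the theorem of de Jongh and Leivant, though not Leivant's $\Pi_2$ bound on the substitution.
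\end{remark}

\section{Computing with Least Witnesses}\label{sec:search}

Arithmetic can search for the least witness of a decidable formula, and pure logic cannot. We show that for many logics this yields new laws. We use the least number principle for decidable formulas, which holds in $\HA$.

In the first example two searches run in parallel and we ask which one ends first. For $\Sigma_1$-sentences this witness comparison is folklore.

\begin{theorem}[Racing Two Searches]\label{thm:race}
If $\KC\subseteq\Lambda$ and $\LC\not\subseteq\Lambda$, then $\Lambda$ lacks the first-order de Jongh property.
\end{theorem}
\begin{proof}
Consider the sentence
\begin{multline*}
\forall x\,(Px\lor\neg Px)\land\forall x\,(Qx\lor\neg Qx)\to{}\\
(\exists x\,Px\to\exists x\,Qx)\lor(\exists x\,Qx\to\exists x\,Px).
\end{multline*}
We prove its arithmetical instances in $\HA(\KC)$. Assume the antecedent and put
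\begin{align*}
U&=\exists x\,(Px\land\forall y<x\,\neg Qy),\\
V&=\exists y\,(Qy\land\forall x\le y\,\neg Px).
\end{align*}
Then $\neg(U\land V)$. Taking least witnesses, each of $\exists x\,Px$ and $\exists x\,Qx$ implies $U\lor V$. If $\neg U$, then $\exists x\,Px$ implies $V$ and so $\exists x\,Qx$. If $\neg\neg U$, then $\neg V$, and $\exists x\,Qx$ implies $U$ and so $\exists x\,Px$.

Next, $\Lambda$ is valid on the diamond, the frame $r<s,s'<t$ with $s,s'$ incomparable. To see this, take a subdirectly irreducible $\Lambda$-algebra with elements $c=a\to b$ and $d=b\to a$ such that $c\lor d\ne1$. We have $c\to d=d$ and $d\to c=c$, so $c$ and $d$ are incomparable. The top element is join-prime, so weak excluded middle gives $\neg x=0$ for all $x\ne0$. Hence $\{0,c\land d,c,d,c\lor d,1\}$ is a subalgebra isomorphic to the algebra of up-sets of the diamond.

Give $r,s,s',t$ the domains $\{0\}$, $\{0,1\}$, $\{0,2\}$, $\{0,1,2\}$. Let $P$ hold only of $1$ and $Q$ only of $2$, wherever these exist. This Kripke model validates $\Q\Lambda$ and refutes our sentence at $r$.
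\end{proof}

In the second example, a search lets us speak today about an element that will be found only later.

\begin{theorem}[Naming a Future Witness]\label{thm:depth}
If $\Lambda$ has finite depth $m\ge3$, then $\Lambda$ lacks the first-order de Jongh property.
\end{theorem}
\begin{proof}
Let $\beta(x)=\bd_{m-1}(P_1x,\dots,P_{m-1}x)$ and consider
\begin{multline*}
\forall x\,(Lx\lor\neg Lx)\land\forall x\,(Lx\land\beta(x)\to B)\to{}\\
\exists x\,Lx\lor(\exists x\,Lx\to B).
\end{multline*}
In $\HA(\Lambda)$, assume the antecedent of an instance and put
\[P_i'=\exists x\,(Lx\land\forall y<x\,\neg Ly\land P_ix).\]
An instance of $\bd_m$ is
\[\exists x\,Lx\lor\big(\exists x\,Lx\to\bd_{m-1}(P'_1,\dots,P'_{m-1})\big).\]
If $\exists x\,Lx$, there is a least $x_0$ with $Lx_0$, and $P_i'$ is equivalent to $P_ix_0$. So the second disjunct yields $\exists x\,Lx\to B$, as required.

For a countermodel take the frame $(\omega,\le)$ with domains $D_0=\{\star\}$, $D_1=\{\star,1\}$ and
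\[D_n=\{\star\}\cup\{b\in\mathbb Z:b\le n\}\qquad(n\ge2).\]
The \emph{age} of $b$ at $n$ is $\min(n-b,m-1)$, and that of $\star$ is always $m-1$. Let $P_i$ hold of the elements of age at least $i$. Let $L$ hold of the integers, and let $B$ hold at the worlds $n\ge2$.

By downward induction on $i\le m$, world $i\ge1$ does not force $\bd_{m-i}(P_i1,\dots,P_{m-1}1)$. So world $1$ does not force $\beta(1)$, and world $0$ forces the antecedent of our sentence. It does not force the consequent.

It remains to verify $\Q\Lambda$ in this model. Let $n,n'\ge2$, and let $\bar d\in D_n$ and $\bar d'\in D_{n'}$ agree componentwise in age and in $L$. Then $n\Vdash A(\bar d)$ if and only if $n'\Vdash A(\bar d')$. This follows by induction on $A$, matching $n+k$ with $n'+k$, because all worlds from $2$ on realize the same combinations of age and $L$.

Now take any $n$ and parameters in $D_n$. They all have age $m-1$ from world $n+m-1$ on, and $n+m-1\ge2$ because $m\ge3$. So all worlds from $n+m-1$ on force the same sentences with these parameters. An instance of a propositional formula is therefore evaluated at $n$ as on the $m$-element chain. By (F1), all instances of $\Lambda$ are forced.
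\end{proof}

\begin{proof}[Proof of the Main Theorem]
Parts 1 and 2 follow from Theorems~\ref{thm:positive} and~\ref{thm:depth}.

For part 3, let $\Lambda\supseteq\KC$ have the property. By Theorem~\ref{thm:race} it contains $\LC$. If it differs from $\LC$, it has finite depth by (F2), and that depth is at most $2$ by part 2. A fork with more than one leaf refutes $\KC$, so by (F3) $\Lambda$ is $\HT$ or $\CPC$. Conversely, these three logics have the property by Theorem~\ref{thm:positive}.
\end{proof}

\noindent{\bf Final Remark.}
Weak excluded middle lets arithmetic compare two searches, and so creates instances of linearity that the logic did not have. With full linearity arithmetic creates no new laws at all. Our classification does not cover the logics of infinite depth that lie outside the extensions of $\KC$, apart from $\IPC$. We also leave open how to axiomatize the predicate logic of $\HA(\KC)$.

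\appendix

\begin{proof}[Proof of Proposition~\ref{prop:henkin}]
With the halting problem as an oracle, list the pairs $(B,C)$ with $\nvdash B\to C$, each infinitely often. To build $\Gamma_y$, start from the $y$th pair and go through all sentences $R$ in a fixed order, keeping $B\to C$ unprovable.

\emph{Case 1: $\nvdash B\land R\to C$.} Add $R$ to $B$ as a conjunct. If $R=\exists x\,A$, add also $A(n)$ for a fresh $n$. The implication remains unprovable.

\emph{Case 2: $\vdash B\land R\to C$.} Then $\nvdash B\to C\lor R$, and we add $R$ to $C$ as a disjunct. If $\bd_2\in\Lambda$ and $R=\forall x\,A$, we add one more disjunct to the new $C$: either $\neg\neg R$, or $A(n)$ for a fresh $n$.

At least one of these two choices keeps the implication unprovable. Otherwise $B$ proves both $C\lor\neg\neg R$ and $\forall x\,(C\lor A)$. By $\bd_2$ we also have $C\lor(C\to R\lor\neg R)$. So $B$ proves $C\lor(C\to R)$. But $C\to R$ and $\forall x\,(C\lor A)$ yield $R$, which is a disjunct of $C$. Hence $\vdash B\to C$, a contradiction.

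Let $\Gamma_y$ consist of the consequences of the successive sentences $B$. It contains no sentence implying one of the successive sentences $C$. So $R\in\Gamma_y$ exactly when Case~1 applied to $R$, which gives (H1).

If $R$ and $R'$ are outside $\Gamma_y$, both are disjuncts of some $C$, so $R\lor R'\notin\Gamma_y$. Case~1 supplies existential witnesses. Thus $\Gamma_y$ is a prime theory. The initial pairs give (H2), and the extra disjunct in Case~2 gives (H3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
The case $k=0$ is trivial. Assume the claim for $k$, and suppose that the infinite set $T$ has no $(k+1)$-dense subset. For each $n\ge\min T$, let $f_n$ witness that $T\cap[0,n]$ is not $(k+1)$-dense. By compactness of $(\omega+1)^\omega$, a subsequence of the $f_n$ converges pointwise to some $f:\omega\to\omega\cup\{\infty\}$.

Choose an infinite $T'\subseteq T\setminus\{\min T\}$ so thin that, for $x<x'$ in $T'$ and $u\le x$, either $f(u)<x'$ or $f(u)=\infty$. By the induction hypothesis, $T'$ has a $k$-dense subset $Y$.

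Take $n\ge\max Y$ far along the subsequence. For every $u\le\max Y$ we then have $f_n(u)=f(u)$ if $f(u)$ is finite, and $f_n(u)>\max Y$ otherwise. So $Y$ is $f_n$-sparse, contrary to the choice of $f_n$.
\end{proof}

\end{document}
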